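\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label = (\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pone}{\mathbf{I}}
\newcommand{\ptwo}{\mathbf{II}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Logic}[1]{\mathcal{L}_{#1\omega}}
\newcommand{\cconv}{\operatorname{\overline{conv}}}
\DeclareMathOperator{\SR}{F\text{-}SR}
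\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Scott ranks of Banach spaces]{Scott ranks of Banach spaces for positive distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach--Mazur distance, Ehrenfeucht--Fraïssé games, renorming, Scott rank, Scott sentence}
\subjclass[2020]{03C66, 03C75, 03E15, 46B03}

\begin{abstract}
We determine which separable Banach spaces have countable Scott rank in the game of Hirvonen and Puljujärvi for linear $\eps$-isomorphism. For every $\eps>0$, they are exactly the finite-dimensional spaces. Hence the associated Scott sentence of an infinite-dimensional space is never in $\Logic{\omega_1}$. For $\ell_p$ with $1<p<\infty$ and $p\neq2$, the empty position already witnesses this, and the class of spaces $\eps$-isomorphic to $\ell_p$ is complete analytic.
\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of a question of Hirvonen and Puljujärvi~\cite{HP}. Building on the metric Scott analysis of Ben Yaacov et al.~\cite{BYDNT}, they attach to a separable Banach space $X$ and a number $\eps>0$ a rank $\SR_\eps(X)$ and a Scott sentence. The sentence describes the separable spaces $Y$ that admit a linear bijection $T\colon X\to Y$ with $\|T\|,\|T^{-1}\|\leq e^\eps$. Their upper bound for the rank is $\omega_1$, which places the sentence in $\Logic{\omega_2}$. They ask whether the rank of a separable structure, and especially of a Banach space, can be uncountable~\cite[Question~5.6]{HP}.

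The closest earlier results come from descriptive set theory. Some isomorphism classes of Banach spaces are not Borel~\cite{Bos}, and Kurka~\cite{Kur} proved this for $c_0$. Cúth, Doucha and Kurka~\cite{CDK} showed that the distance from a fixed space need not be a Borel function, for the Banach--Mazur distance and several others. A game with a countable clock and empty starting position defines a Borel class. So these results yield uncountable rank for certain spaces and some values of $\eps$. We settle the question for all separable Banach spaces and all $\eps>0$.

\begin{theorem*}
Let $X$ be a separable Banach space and let $\eps>0$. If $X$ is finite-dimensional, then $\SR_\eps(X)\leq\omega$. Otherwise $\SR_\eps(X)\geq\omega_1$.
\end{theorem*}

Thus the bound of~\cite{HP} cannot be lowered for a single infinite-dimensional space. The rank is a supremum over starting positions, and the proof uses carefully chosen ones; see Remark~\ref{rem:convention} for the precise convention. For $\ell_2$, non-empty positions cannot be avoided. For $\ell_p$ with $1<p<\infty$ and $p\neq2$ we show that the empty position suffices, and that the spaces $\eps$-isomorphic to $\ell_p$ form a complete analytic class for every $\eps>0$. In contrast, the union of these classes is Borel by a theorem of Godefroy~\cite{God}. The rank studied here differs from the classical Scott rank of a metric space, for which the corresponding question on Banach spaces is raised in~\cite{Tor}.

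We code trees into equivalent norms on $X$. This general method goes back to Kaufman~\cite{Kau} and to Bossard, Godefroy and Kaufman~\cite{BGK}. Our use of non-reflexivity is in the spirit of Kaufman's work on norm-attaining functionals, and Lemma~\ref{lem:finite} adapts Hurewicz's coding of trees by compact sets (see~\cite[Section~27]{Kec}). The difficulty is to control every $\eps$-isomorphism onto the new space while knowing nothing about $X$. We do this through the derivatives of the norm along a two-dimensional subspace.

Section~\ref{sec:games} recalls the game and gives a criterion for uncountable rank. In Section~\ref{sec:norms} we construct the norms, and in Section~\ref{sec:rank} we prove the theorem. Section~\ref{sec:sentences} treats Scott sentences and the spaces $\ell_p$.

\section{Games}\label{sec:games}

All Banach spaces are real, and $X$ and $Y$ are always separable. We fix $\eps>0$ and put $K=e^\eps$. An \emph{$\eps'$-isomorphism} is a linear bijection $T$ with $\|T\|,\|T^{-1}\|\leq e^{\eps'}$. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and $E^\perp\subseteq X^*$ and $G_\perp\subseteq X$ for the annihilators of $E\subseteq X$ and $G\subseteq X^*$. Standard facts on differentiability of norms and on descriptive set theory can be found in~\cite{DGZ} and~\cite{Kec}.

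\subsection{The game and the rank}

A \emph{$k$-good term} is an expression $\sum_{l<k}c_lv_l$ with $|c_l|\leq k$, where the coefficients come from a fixed countable subfield of $\R$.

\begin{definition}[\cite{HP}]
A \emph{position} between $X$ and $Y$ is a finite sequence $p=(a_i,b_i,\eps_i,k_i)_{i<n}$ with $a_i\in X$, $b_i\in Y$, $\eps_i>\eps$ and $k_i<\omega$. In the game from $p$ with an ordinal clock, each round extends the position by one entry. Player $\pone$ lowers the clock and chooses $\eps_i$, $k_i$ and one of $a_i,b_i$. Player $\ptwo$ chooses the other vector. The play stops when the clock is at $0$. Then $\ptwo$ wins if, for every $i$,
\begin{equation}\tag{$\mathrm W_i$}
\|t(\bar a)\|\leq1\implies\|t(\bar b)\|\leq e^{\eps_i},\qquad
\|t(\bar a)\|\geq1\implies\|t(\bar b)\|\geq e^{-\eps_i}
\end{equation}
whenever $t$ is $k_i$-good and $\bar a,\bar b$ are corresponding tuples with all indices at least $i$.

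The \emph{watershed} of $p$ is the least clock with which $\pone$ has a winning strategy, or $0$ if there is none. For $X\neq\{0\}$, the rank $\SR_\eps(X)$ is the supremum of the watersheds of all positions between $X$ and separable spaces $Y$. For $X=\{0\}$ only $Y=\{0\}$ is considered.
\end{definition}

\begin{remark}\label{rem:convention}
The notation for watersheds is introduced in~\cite{HP} for increasing $(k_i)$. However, the supremum defining the rank, the characterization of the rank and the Scott sentence all range over every $\bar k\in\omega^n$ \cite[Definition~5.3, Lemma~5.5, Definition~6.4]{HP}. We follow these, and our non-empty starting positions have $k_i=2$ for all $i$. Theorem~\ref{thm:lp} does not depend on this convention.
\end{remark}

An operator $T$ is \emph{compatible} with a position of length $n$ if the conditions $(\mathrm W_i)$, $i<n$, hold whenever the position is continued by pairs $(x,Tx)$. The next lemma is a version of~\cite[Theorem~4.11]{HP} with parameters.

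\begin{lemma}\label{lem:limit}
Player $\ptwo$ wins from $p$ with every clock if and only if some $\eps$-isomorphism $X\to Y$ is compatible with $p$. If $\dim X<\infty$, it is enough that she wins with every finite clock.
\end{lemma}
\begin{proof}
A compatible $\eps$-isomorphism is a winning strategy. Conversely, suppose that $\ptwo$ wins with every clock. Her possible answers form a set, so she can always answer in a way that preserves this property. Let $\pone$ play an infinite sequence all of whose tails are dense in both spaces, with $\eps_i\to\eps$ and $k_i\to\infty$. We obtain pairs $(a_i,b_i)$, $i<\omega$, satisfying every $(\mathrm W_i)$. We shall use these conditions only with the strict hypotheses $\|t(\bar a)\|<1$ and $\|t(\bar a)\|>1$. In that form they are preserved under limits.

The terms $c(v_0-v_1)$ show that a subsequence of $(a_i)$ is Cauchy exactly when the corresponding subsequence of $(b_i)$ is. Any cluster points $(x_l,y_l)$ of the sequence of pairs satisfy
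\[
K^{-1}\Bigl\|\sum c_lx_l\Bigr\|\leq\Bigl\|\sum c_ly_l\Bigr\|\leq K\Bigl\|\sum c_lx_l\Bigr\|.
\]
Hence the cluster points form the graph of an $\eps$-isomorphism $T$. It satisfies the conditions for compatibility with strict hypotheses. If a term involves a new pair $(x,Tx)$ with non-zero coefficient, we remove the strictness by perturbing $x$. All other instances concern $p$ alone, and hold since $\ptwo$ wins from $p$.

Now let $\dim X=d<\infty$, and suppose that $\ptwo$ wins with every finite clock. Then $\dim Y\leq d$, as otherwise $\pone$ wins by playing large multiples of $d+1$ independent vectors. For each $m$, let $\ptwo$ answer the first $m$ moves of the above sequence by a winning strategy. Her answers to a given move are bounded independently of $m$. A diagonal argument gives an infinite sequence satisfying the strict form of every $(\mathrm W_i)$, and we conclude as before.
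\end{proof}

\subsection{A criterion for uncountable rank}

\begin{definition}
A \emph{side condition} is a triple $(a,b,M)$ with $a\in X$, $b\in Y$ and $M>K$. An isomorphism $T\colon X\to Y$ \emph{respects} it if $w=b-Ta$ satisfies
\[
\text{(A)}\quad TB_X+w\subseteq MB_Y,\qquad\qquad
\text{(B)}\quad M^{-1}B_Y+w\subseteq TB_X.
\]
\end{definition}

For fixed $T$ and $M$, the pairs $(a,b)$ with this property form a convex symmetric set. It follows that (A) and (B) together say that, for $x\in X$ and $|s|\leq1$,
\begin{equation}\label{eq:respect}
\|x\|\leq1\implies\|Tx+sw\|\leq M,\qquad \|x\|\geq1\implies\|Tx+sw\|\geq M^{-1}.
\end{equation}

By a \emph{tree} we mean a subtree of $\omega^{<\omega}$ with nodes of every length. Nodes of a well-founded tree carry their usual ordinal rank.

\begin{definition}
Let $0<\delta\leq1/2$. A \emph{$\delta$-family} consists of invertible operators $T_z$ on $X$, for $z\in\omega^\omega$, with inverses $U_z$, such that $\|T_z-I\|,\|U_z-I\|\leq\delta$ and
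\[
\gamma_j=\sup\{\|T_z-T_{z'}\| : z|j=z'|j\}\longrightarrow0.
\]
It \emph{fixes} a set if every $T_z$ is the identity on that set.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $(T_z)$ be a $\delta$-family fixing a subspace $E$ with $2\leq\dim E<\infty$. Let $\mathcal C$ be a finite subset of $X\times X\times(K,\infty)$. Suppose that for every well-founded tree $\Sigma$ there is a renorming $Y_\Sigma$ of $X$ such that:
\begin{enumerate}
\item every $T_z\colon X\to Y_\Sigma$ respects every member of $\mathcal C$;
\item for every $\eps'>\eps$ and all large $j$, the map $T_z\colon X\to Y_\Sigma$ is an $\eps'$-isomorphism whenever $z|j$ is a node of infinite rank in $\Sigma$;
\item no $\eps$-isomorphism $X\to Y_\Sigma$ respects all $(a+e,b+e,M)$ with $(a,b,M)\in\mathcal C$ and $e\in B_E$.
\end{enumerate}
Then for every $\alpha<\omega_1$ there is a position between $X$ and some $Y_\Sigma$ whose watershed exceeds $\alpha$. If $\mathcal C$ is empty, so is the position.
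\end{lemma}
\begin{proof}
Take $\Sigma$ with root of rank at least $\omega\cdot(2+\alpha)$. For each member of $\mathcal C$ choose a finite set $V\subseteq E$ whose convex hull contains $B_E$. As $\dim E\geq2$, we can arrange that any two of the chosen vectors, from the same set or not, are linearly independent. For a large number $R$, let $p$ list the entries
\[
\bigl(\tfrac12(a+Rv),\ \tfrac12(b+Rv),\ \log M,\ 2\bigr),\qquad (a,b,M)\in\mathcal C,\quad v\in V,
\]
in order of non-increasing $M$. By~\eqref{eq:respect}, an $\eps$-isomorphism compatible with $p$ would respect every $(a+Rv,b+Rv,M)$. By convexity this contradicts (iii). So $\pone$ wins from $p$ with some clock, by Lemma~\ref{lem:limit} and determinacy. It remains to show that $\ptwo$ wins with clock $\alpha$.

When the clock shows $\beta$, she holds a node of $\Sigma$ of rank at least $\omega\cdot(2+\beta)$. Whenever the clock is lowered, she can extend her node to an arbitrarily long node $s$ with the same property. She then picks $z\supseteq s$ and answers so that $b_i=T_za_i$. She takes $s$ so long that, for all $z'\supseteq s$, the map $T_{z'}$ is an $(\eps+\eta_i)$-isomorphism and $\|T_{z'}a_i-b_i\|_{Y_\Sigma}\leq\eta_i$. Here the $\eta_i>0$ are chosen decreasing, with
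\[
e^{\eps+\eta_i}+k_l^2\eta_i\leq e^{\eps_l}\quad\text{and}\quad e^{-\eps-\eta_i}-k_l^2\eta_i\geq e^{-\eps_l}\qquad\text{for all }l\leq i.
\]

Consider an instance of $(\mathrm W_l)$. If it involves only new pairs, it follows by comparison with the last operator used. Otherwise the term has just two variables. If it involves one entry of $p$ and one new pair, it follows from (i) and~\eqref{eq:respect}, applied to the operator that produced the pair. If it involves only entries of $p$, then by the independence above, both $t(\bar a)$ and $t(\bar b)$ have the form $Re+O(\|e\|)$ for the same $e\in E$, uniformly in $t$ and $R$. By (ii), the two norms agree on $E$ up to the factor $K$. So these instances hold when $R$ is large.
\end{proof}

\section{Renormings}\label{sec:norms}

Given a $\delta$-family and a tree $\Sigma$, define a norm on $X^*$ by
\[
\nu_\Sigma(\phi)=\lim_{j\to\infty}\sup\{\|T_z^*\phi\| : z|j\in\Sigma\}.
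\]
It lies between $(1-\delta)\|\phi\|$ and $(1+\delta)\|\phi\|$.

\begin{lemma}\label{lem:norm}
Let $\RR\subseteq X^*$. Let $P\subseteq X$ be symmetric, with $T_zB_X\subseteq KP$ and $U_zP\subseteq KB_X$ for all $z$. Let $Y_\Sigma$ be the renorming of $X$ with unit ball
\[
\cconv P\cap\{y : K|\phi(y)|\leq\nu_\Sigma(\phi)\text{ for all }\phi\in\RR\}.
\]
Then every $\eps$-isomorphism $T\colon X\to Y_\Sigma$ satisfies $\|T^*\phi\|\leq\nu_\Sigma(\phi)$ for $\phi\in\RR$. If $z$ is a branch of $\Sigma$, then $T_z$ is an $\eps$-isomorphism. If $\Sigma$ is well-founded, then Lemma~\ref{lem:criterion}(ii) holds.
\end{lemma}
\begin{proof}
The first two claims are immediate. A node $z|j$ of infinite rank has extensions in $\Sigma$ of every greater length. Hence $\|T_z^*\phi\|\leq\nu_\Sigma(\phi)+\gamma_j\|\phi\|\leq(1+2\gamma_j)\nu_\Sigma(\phi)$, which gives the last claim.
\end{proof}

We call a non-zero vector a \emph{smooth point} or a \emph{Fréchet point} if the norm is Gateaux or Fréchet differentiable there. The derivative at a smooth point $a$ is denoted by $Ja$. It is the unique norming functional of $a$.

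The following lemma contains everything that we need from the assumption of countable rank.

\begin{lemma}\label{lem:main}
Suppose that $\SR_\eps(X)<\omega_1$. Let $0<\rho<1$, and let $a_1,\dots,a_m\in S_X$ satisfy $\|a_i\pm a_l\|<2$ for $i\neq l$. Let $W\subseteq X$ be a closed subspace. If $W\neq\{0\}$, assume that every $a_i$ is a Fréchet point and $Ja_i\in W^\perp$. Then there is $r\in(0,1)$ with the following property.

Let $\RR\subseteq X^*$ satisfy
\begin{equation}\label{eq:H1}
|\phi(a_i)|\leq\rho\|\phi\|\quad\text{and}\quad 2K^2\|\phi|_W\|\leq\|\phi\|\qquad(\phi\in\RR,\ i\leq m).
\end{equation}
Optionally, let a unit functional $g\in\RR$, a finite set $A\subseteq X$, a vector $v$ and a number $0\leq\rho'<g(v)$ be given such that, for all small $\eta>0$,
\begin{equation}\label{eq:H2}
|\phi(v)|\leq\rho'\|\phi\|\quad(\phi\in\RR\setminus\{g\}),\qquad \|y+\eta v\|\leq1+\rho'\eta\quad(y\in B_W).
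\end{equation}
Let $\delta$ be small enough, depending on these data. Let $(T_z)$ be a $\delta$-family that fixes $W$ and a subspace $E$ with $2\leq\dim E<\infty$, and that satisfies $T_z^*g=g$ if $g$ is given. Then there are a well-founded tree $\Sigma$ and an invertible operator $T$ on $X$, with inverse $U$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\|T^*\phi\|\leq\nu_\Sigma(\phi)$ for $\phi\in\RR$;
\item $\|a_i+Ux+Ue-e\|\leq1$ whenever $e\in B_E$ and $x$ belongs to
\[
C_i=\{x\in rB_X : \|a_i+U_zx\|\leq1\text{ for all }z\};
\]
\item $\|Uy\|\leq\|y\|$ for $y\in W$;
\item $\|T^*g\|-g(Tx)\leq1-g(x)$ for $x\in A$, if $g$ is given.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $K^{-1}<\kappa_0<\kappa<\min\{1,(K\rho)^{-1}\}$. If $M\geq6K$ is large enough, then for every $i$,
\begin{equation}\label{eq:margin}
\sup_y\|(M-\kappa)a_i+y\|<M,
\end{equation}
where $y$ ranges over $\kappa_0B_X$, over $KB_W$, and over the points $-\kappa a_i$ and $\pm\kappa a_l$, $l\neq i$. For $KB_W$ this follows from Fréchet differentiability, and for the rest from the triangle inequality. Choose $r$ so small that $\kappa+Mr\leq1$, that $K(\kappa\rho+Mr)<1$, and that~\eqref{eq:margin} persists on the balls of radius $Mr$ around the listed points.

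Define $Y=Y_\Sigma$ by Lemma~\ref{lem:norm}, with
\[
P=\kappa_0B_X\cup KB_W\cup\bigcup_{i\leq m}\pm(\kappa a_i+MC_i).
\]
The hypotheses of that lemma hold for small $\delta$, as $P\subseteq B_X\cup KB_W$. Also $\|\cdot\|_Y\leq2K\|\cdot\|$. By~\eqref{eq:H1}, for small $\delta$ the ball $B_Y$ contains $KB_W$ and every $\kappa a_i+MC_i$.

We use the side conditions $(-a_i,-\kappa a_i/M,M)$. For $T_z$, condition (A) holds because its left side lies in $3B_X$. Condition (B) says that
\[
\|Ma_i+U_z(y-\kappa a_i)\|\leq M\qquad(y\in B_Y),
\]
and it suffices to check this for $y\in P$. On $\kappa a_i+MC_i$ it is the definition of $C_i$. On the rest of $P$ it follows from~\eqref{eq:margin} when $\delta$ is small.

If $g$ is given, we first fix $\eta>0$ so small that
\[
1+\eta\|v\|<K\kappa_0,\qquad K^{-1}+\eta\|v\|<1,\qquad
\sup_{y\in B_W}\Bigl\|\frac{y}{1+\eta g(v)}+\eta v\Bigr\|<1.
\]
The last inequality follows from~\eqref{eq:H2} for small $\eta$, since then $\rho'(1+\eta g(v))<g(v)$. We add the side conditions $(x,x+\eta v,K(1+\eta g(v)))$ for $x\in A$. For $T_z$ we have $w=\eta v+O(\delta)$ and $g(w)=\eta g(v)$. For small $\delta$, the second and third inequalities give (B), while the first reduces (A) to
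\[
\|T_z^*\phi\|+|\phi(w)|\leq(1+\eta g(v))\,\nu_\Sigma(\phi)\qquad(\phi\in\RR).
\]
This is an equality for $\phi=g$. For the other $\phi$ it follows from~\eqref{eq:H2} when $\delta$ is small.

Thus (i) and (ii) of Lemma~\ref{lem:criterion} hold. As the rank is countable, (iii) fails for some well-founded $\Sigma$ and some $\eps$-isomorphism $T$. Lemma~\ref{lem:norm} gives (a), and $KB_W\subseteq B_Y$ gives (c). Condition (B) for the side conditions of the first kind, shifted by $e$ and applied to $\kappa a_i+Mx$, is (b). Applying $g$ to condition (A) for those of the second kind gives
\[
\|T^*g\|+g(x)+\eta g(v)-g(Tx)\leq1+\eta g(v),
\]
which is (d).
\end{proof}

\begin{lemma}\label{lem:contact}
In the situation of Lemma~\ref{lem:main}, let $a\in S_X$ be a smooth point and $f=Ja$. Suppose that, for some $i$, either $a=a_i$, or $a,a_i\in E$ and $\|a-a_i\|<r$.
\begin{enumerate}
\item The functional $U^*f$ agrees with $f$ on $E$, and vanishes at every $y\in\ker f$ that is fixed by the family.
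\item If $a$ is a Fréchet point and $f|_E\neq0$, then $U^*f$ lies in the weak$^*$ closed convex hull of $\{U_z^*f : z\in\omega^\omega\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all small $x\in X$ and $e\in E$ we have
\begin{equation}\label{eq:contact}
\sup_z\|a+U_zx\|\leq1\implies\|a+Ux+Ue-e\|\leq1.
\end{equation}
Indeed, this is (b) applied to $x+a-a_i$ and $e+a_i-a$.

(i) Taking $x=0$ and both signs of $e$ gives $f(Ue)=f(e)$. Let $y\in\ker f$ be fixed by the family and let $\eta>0$. Since $\|U_za-a\|\leq1/2$, we have $\|a+tU_z(y-\eta a)\|\leq1-t\eta/2+o(t)$ as $t\downarrow0$, uniformly in $z$. So~\eqref{eq:contact} gives $f(Uy)\leq\eta f(Ua)$. Let $\eta\to0$, and do the same for $-y$.

(ii) Pick $e_0\in E$ with $f(e_0)=1$. Let $y\in X$ and $c>\sup_zf(U_zy)$. By Fréchet differentiability, $x=t(y-ce_0)$ satisfies the hypothesis of~\eqref{eq:contact} for small $t>0$. Hence $f(Uy)\leq cf(Ue_0)=c$. The claim follows by separation.
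\end{proof}

\section{Scott Rank}\label{sec:rank}

We shall consider the derivatives of the norm along short arcs in a two-dimensional subspace. Their weak$^*$ closed span may be non-reflexive, reflexive and infinite-dimensional, or finite-dimensional. In each case we construct a family for which (a)--(d) are contradictory.

\subsection{Two lemmata}

\begin{lemma}\label{lem:plane}
If $\dim X\geq2$, there is a two-dimensional $E_0\subseteq X$ such that one of the following holds.
\begin{enumerate}
\item The derivatives at the smooth points of $S_{E_0}$ form a non-separable set.
\item The Fréchet points are dense in $S_X$ and in $S_{E_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Mazur's theorem the smooth points form a dense $G_\delta$ set, and $J$ is norm-to-weak$^*$ continuous on it. Suppose first that every non-empty open set has non-empty open subsets whose images under $J$ have arbitrarily small diameter. Then $J$ is norm continuous at comeagre many points $x$. These are Fréchet points, since
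\[
0\leq\|x+y\|-\|x\|-(Jx)(y)\leq(J(x+y)-Jx)(y)
\]
for the dense set of $y$ such that $x+y$ is smooth. For a generic pair of vectors, all non-zero rational combinations are then Fréchet points, and (ii) follows.

Otherwise there are an open ball $\Omega$ and $c>0$ such that the image of every non-empty open subset of $\Omega$ has diameter greater than $2c$. The set $O$ of pairs of smooth points $x,y\in\Omega$ with $\|Jx-Jy\|>c$ is then dense and relatively open among such pairs. So it is comeagre in $\Omega^2$. Write $x_t=(1-t)x+ty$. For $s\neq t$, the map $(x,y)\mapsto(x_s,x_t)$ is a homeomorphism of $X^2$. By the Kuratowski--Ulam theorem there are independent $x,y\in\Omega$ with $(x_s,x_t)\in O$ for comeagre many $(s,t)\in[0,1]^2$. If the functionals $Jx_t$ formed a separable set, one closed ball of radius $c/2$ would contain $Jx_t$ for a non-meagre Borel set of $t$. The square of that set is non-meagre, a contradiction. Thus (i) holds for $E_0=\spn\{x,y\}$.
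\end{proof}

The second lemma is a variant of James's characterization of reflexivity~\cite{Jam}.

\begin{lemma}\label{lem:james}
Let $\G\subseteq X^*$ be a non-reflexive weak$^*$ closed subspace, and let $H\subseteq X^*$ be finite-dimensional. There are a weak$^*$ null sequence $(u_n)$ in $\G$ and vectors $y_l\in B_{H_\perp}$ such that $u_n(y_l)\geq1$ for $n\leq l$, and $u_n(y_l)\geq0$ for all $n,l$.
\end{lemma}
\begin{proof}
The ball of $\G$ is sequentially compact in the weak$^*$ topology but not in the weak topology. So there are a weak$^*$ null sequence $(u_n)$ in $\G$ and $\zeta\in X^{**}$ with $\zeta(u_n)\geq2$. Subtracting an element of $X$ from $\zeta$ and discarding finitely many terms, we get $\zeta|_H=0$ and $\zeta(u_n)\geq1$. Helly's theorem gives a bounded sequence $y'_l\in H_\perp$ with $u_n(y'_l)\geq1$ for $n\leq l$. Passing to a subsequence, we may assume $|u_n(y'_l)|\leq2^{-n-2}$ for $n>l$. Then $y=\sum_l2^{-l}y'_l$ satisfies $u_n(y)\geq2^{-n-1}$. Put $y_l=y'_l+y$ and rescale both sequences.
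\end{proof}

Given a two-dimensional $E_0\subseteq X$, a point $a\in S_{E_0}$ and $r>0$, let $\G_r(a)$ be the weak$^*$ closed span of the functionals $Ja'$, where $a'\in S_{E_0}$ is smooth and $\|a'-a\|<r$. Define $\G^F_r(a)$ in the same way using only Fréchet points. A reflexive weak$^*$ closed subspace $\G$ of $X^*$ is separable, and its dual is $X/\G_\perp$.

\subsection{Non-reflexive span}

\begin{lemma}\label{lem:nonreflexive}
If $\G_r(a)$ is non-reflexive for every $r>0$, then $\SR_\eps(X)\geq\omega_1$.
\end{lemma}
\begin{proof}
Suppose not. Let $r$ be given by Lemma~\ref{lem:main} for the single point $a$, with $\rho=1/2$ and $W=\{0\}$. Put $E=E_0$ and $\RR=\G_r(a)\cap E^\perp$. We do not use $g$.

The space $\RR$ is non-reflexive, so it has a three-dimensional subspace $H$ that is not Euclidean. By Kakutani's theorem~\cite{Kak}, a three-dimensional normed space is Euclidean if each of its planes is the range of a projection of norm one. Applying this to $H^*$, we find $\chi\in S_H$ such that no projection of norm one on $H$ has kernel $\R\chi$.

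Take $u_n\in\RR$ and $y_l\in B_{H_\perp}$ from Lemma~\ref{lem:james}. For positive $\delta_j$ with small sum, put
\[
x_z=\sum_j\delta_jy_{z(j)},\qquad T_zx=x+\chi(x)x_z.
\]
This is a $\delta$-family fixing $\ker\chi\supseteq E$. Let $\Sigma$, $T$ and $U$ be given by Lemma~\ref{lem:main}.

By Lemma~\ref{lem:contact}(i), $U^*\phi-\phi\in\R\chi$ for each generator $\phi$ of $\G_r(a)$, and hence for all $\phi\in\G_r(a)$. In particular $\chi$ is an eigenvector of $U^*$. Therefore
\[
T^*\phi=\phi+t(\phi)\chi\qquad(\phi\in\RR)
\]
for a weak$^*$ continuous linear functional $t$. Every $T_z^*$ is the identity on $H$, so $T^*|_H$ is a contraction by (a). If $t(\chi)\neq0$, the Cesàro means of its powers converge to the projection $\phi\mapsto\phi-t(\phi)\chi/t(\chi)$, contrary to the choice of $\chi$. So $t(\chi)=0$.

For $\phi\in\RR$, the function $\lambda\mapsto\|\phi+\lambda\chi\|$ is strictly decreasing near $-\infty$. Applying (a) to $\phi-s\chi$ with $s$ large, we obtain
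\begin{equation}\label{eq:t}
t(\phi)\geq\lim_j\inf\{\phi(x_z) : z|j\in\Sigma\}.
\end{equation}
Choose $n_j$ with $|t(u_{n_j})|\leq2^{-j-2}\delta_j$. By König's lemma there is $L$ such that, whenever $z|L\in\Sigma$, we have $z(j)\geq n_j$ for some $j<L$. Put $\phi=\sum_{j<L}u_{n_j}/\delta_j$. Then $\phi(x_z)\geq1$ for all these $z$, whereas $t(\phi)\leq1/2$. This contradicts~\eqref{eq:t}.
\end{proof}

\subsection{Reflexive span}

\begin{lemma}\label{lem:reflexive}
Let $X$ be infinite-dimensional. Suppose that either $X$ is reflexive, or the Fréchet points are dense in $S_X$ and $\G_r^F(a)$ is reflexive and infinite-dimensional for all $r\leq r_0$. Then $\SR_\eps(X)\geq\omega_1$.
\end{lemma}
\begin{proof}
Suppose not. We apply Lemma~\ref{lem:main} with $\rho=1/2$ and $W=\{0\}$.

\emph{The points.} If $X$ is reflexive, we use a single Fréchet point $a_1$, which exists by Lemma~\ref{lem:plane}. Put $f=Ja_1$. Let $E$ be a plane containing $a_1$, and let $\G$ be a closed hyperplane of $X^*$ not containing $f$.

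If $X$ is not reflexive, then $\G^F_{r_0}(a)\neq X^*$. The derivatives at Fréchet points separate the points of $X$, so some Fréchet point $a_1\in S_X$ has $f=Ja_1\notin\G^F_{r_0}(a)$. Put $E=E_0+\R a_1$. If $\|a\pm a_1\|<2$, we use the two points $a$ and $a_1$. Otherwise we may assume $\|a+a_1\|=2$, and we use only $a$. In this last case all $(1-s)a+sa_1$ with $0<s\leq1$ are Fréchet points with derivative $f$, by Šmulian's criterion. Let $r$ be given by Lemma~\ref{lem:main}, and put $\G=\G^F_{\min\{r,r_0\}}(a)$.

In all cases Lemma~\ref{lem:contact}(ii) will apply to $f$. If $X$ is not reflexive, it will also apply to the generators of $\G$.

\emph{The other data.} The space $\HH=\G\oplus\R f$ is reflexive and weak$^*$ closed. So its functionals are represented by vectors of $X$, and the Fréchet points of its norm are dense. Pick a unit vector $\chi\in\G\cap E^\perp$. Pick a Fréchet point $h\in S_\HH\setminus\G$ of $\HH$ close to $\chi$, and write
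\[
h=g_0+\lambda f,\qquad g_0\in\G,\quad\lambda\neq0,\quad g=g_0/\|g_0\|.
\]
We may assume $\|h-\chi\|,\|g-\chi\|<1/4$. Let $\xi,\xi'\in X$ represent norm-one functionals on $\HH$ with $h(\xi)=g(\xi')=1$. Then $\chi(\xi)>1/2$. Put $A=\{\xi+\xi'\}$, and choose $v$ with $h(v)=0$ and $g(v)=1$. Let $\RR$ consist of $g$ and a closed ball of $X^*$ around $h$, so small that~\eqref{eq:H1} and~\eqref{eq:H2} hold with $\rho'=1/2$.

\emph{The family.} Take a normalized basic sequence in $\G\cap E^\perp\cap\{\xi\}^\perp$. It is weakly null. After we discard finitely many terms, its closed span meets $\spn\{f,g,\chi\}$ trivially. Index it as $(u_{j,n})_{j,n<\omega}$. By the Hahn--Banach theorem there is a bounded biorthogonal system $x_{j,n}\in X$ annihilated by $f$, $g$ and $\chi$. Pick also $x_*\in\G_\perp$ with $h(x_*)=1$.

Put $u_{j,\omega}=0$. Let $\delta_j,\tau_j>0$ be small, with $\sum\delta_j\leq1$ and $\tau_{j+1}\leq\tau_j/2$. For $z\in\omega^\omega$ and $\zeta\in(\omega+1)^\omega$ define
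\[
x_z=\sum_j\delta_jx_{j,z(j)},\qquad u_\zeta=\sum_j\tau_ju_{j,\zeta(j)},\qquad
h_\zeta=h+u_\zeta-\tfrac12\Bigl(\sum_j\delta_j\tau_j\Bigr)\chi.
\]
Let $N_z\phi=\phi(x_*)u_z-\phi(x_z)\chi$, so that $N_z^3=0$, and define $T_z$ by $T_z^*=\exp(-N_z)$. This is a $\delta$-family fixing $E$, with $T_z^*g=g$ and $U_z^*h=h_z$. Direct computation gives
\[
T_z^*h_\zeta=h+u_\zeta-u_z-\Bigl(\sum_{j:\,\zeta(j)\neq z(j)}\delta_j\tau_j\Bigr)\chi.
\]
Suppose that $\zeta$ and $z$ first differ at $j$. Then $T_z^*h_\zeta-h$ has norm at most $5\tau_j$, and its value at $\xi$ is at most $-\delta_j\tau_j/2$. As $h$ is a Fréchet point of $\HH$, we can choose the $\tau_j$, after the $\delta_j$, so small that in this situation
\begin{equation}\label{eq:drop}
\|T_z^*h_\zeta\|\leq1-\delta_j\tau_j/4.
\end{equation}

\emph{The contradiction.} Let $\Sigma$, $T$ and $U$ be given by Lemma~\ref{lem:main}. We claim that $T^*g\in\HH$. This is trivial if $X$ is reflexive. Otherwise note that $U_z^*\phi\in\phi+\R\chi$ for $\phi\in\G$. By Lemma~\ref{lem:contact}(ii), the same is true of $U^*$ on the generators of $\G$, and so on all of $\G$. As in the previous proof, it is then true of $T^*$.

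Consequently $\|T^*g\|\geq g(T\xi')$, and (d) gives $g(T\xi)\geq g(\xi)$. Put $\phi=g_0+\lambda U^*f$. Then $T^*\phi=T^*g_0+\lambda f$ lies in $\HH$, and
\[
\|T^*\phi\|\geq(T^*\phi)(\xi)\geq h(\xi)=1.
\]
By Lemma~\ref{lem:contact}(ii), $\phi$ lies in the weak$^*$ closed convex hull of the $h_z$. Hence $\phi\in\RR$ for small $\delta$. The map $\zeta\mapsto h_\zeta$ is weak$^*$ continuous on the compact space $(\omega+1)^\omega$, so $\phi=\int h_\zeta\,d\mu(\zeta)$ for a probability measure $\mu$. Since $\Sigma$ is well-founded, $c=\mu\{\zeta : \zeta|L\notin\Sigma\}$ is positive for some $L$. By~\eqref{eq:drop},
\[
\nu_\Sigma(\phi)\leq1-c\min_{j<L}\delta_j\tau_j/4<1.
\]
This contradicts (a).
\end{proof}

\subsection{Finite-dimensional span}

Here we first force the isomorphism to select a point of a Cantor set. The tree excludes all but countably many points, and we exclude the remaining ones using non-reflexivity.

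\begin{lemma}\label{lem:finite}
Let $X$ be non-reflexive, and suppose that Lemma~\ref{lem:plane}(ii) holds. If the derivatives at the Fréchet points of $S_{E_0}$ span a finite-dimensional space, then $\SR_\eps(X)\geq\omega_1$.
\end{lemma}
\begin{proof}
Suppose not. Choose Fréchet points $a_1,\dots,a_m\in S_X$, with $m\geq3$, whose derivatives $f_i$ form a basis of a space $G$ containing all those derivatives. Then $\|a_i\pm a_l\|<2$ for $i\neq l$. Put $W=G_\perp$.

\emph{The data.} The space $G$ norms $E_0$, so every functional on $E_0$ has an extension in $G$ of the same norm. Hence uncountably many $h\in S_G$ attain their norm on $X$. The face $\{\xi\in B_{G^*} : \xi(h)=1\}$ spans $G^*$ for only countably many $h\in S_G$, because the cones over such faces have disjoint non-empty interiors. So there are a norm-attaining $h\in S_G\setminus\{\pm f_1,\dots,\pm f_m\}$ and a non-zero $h'\in G$ annihilated by its face. Then
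\begin{equation}\label{eq:flat}
\|h+th'\|=1+o(t)\qquad(t\to0).
\end{equation}
Put $\Pi=\spn\{h,h'\}$. We may assume $f_1\notin\Pi$. Let $E\subseteq\Pi_\perp$ be a plane on which $f_1$ does not vanish identically.

Choose $t_0\in(0,1)$ with $\|a_1+t_0y\|\leq1+t_0/2$ for $y\in B_W$. Writing $y+\eta a_1=\eta(a_1+t_0y)+(1-\eta t_0)y$, we get
\[
\|y+\eta a_1\|\leq1+(1-t_0/2)\eta\qquad(y\in B_W,\ 0<\eta\leq1).
\]
Let $g$ be the normalization of $f_1-sh$, with $s>0$ so small that $g\neq\pm f_i$ for all $i$ and $g(a_1)>\max\{|h(a_1)|,1-t_0/2\}$. Then $g\notin\Pi$, and $h=g_0+\lambda f_1$ with $g_0\in\R g$. Let $\RR$ consist of $g$ and a small closed ball of $X^*$ around $h$. Then~\eqref{eq:H1} and~\eqref{eq:H2} hold with $v=a_1$ and suitable $\rho,\rho'$. Let $\xi'\in X$ represent a norm-one functional on $G$ with $g(\xi')=1$. Let $A$ consist of the vectors $\xi'\pm x$, where $x$ runs through a finite set separating the points of $G$. We take $\delta$ smaller than the radius of the ball in $\RR$.

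\emph{A Cantor set of operators.} Fix a weak$^*$ closed complement of $\Pi$ containing $g$, and extend operators on $\Pi$ by the identity on this complement. For small $t,\tau>0$ and $c=\sqrt{1-t\tau}$, define $S$ on $\Pi$ by $Sh=ch+th'$ and $Sh'=-\tau h+ch'$. Then $S^{-1}h=ch-th'$. For fixed $\tau$, \eqref{eq:flat} gives
\[
\|2S^{\pm1}h-h\|=1-t\tau+o(t).
\]
Thus every neighbourhood of an invertible $R$ on $\Pi$ contains two operators, $R$ and $SR$, that satisfy the inequality~\eqref{eq:cantor} below in both orders. That inequality is an open condition. Splitting neighbourhoods repeatedly, we obtain a continuous family $(R_q)_{q\in2^\omega}$, as close to the identity as we wish, such that
\begin{equation}\label{eq:cantor}
\|2R_{q'}R_q^{-1}h-h\|<1\qquad(q\neq q').
\end{equation}
Put $h_q=R_q^{-1}h$. In particular, $\|R_{q'}h_q\|<1$ for $q\neq q'$.

For $z\in\omega^\omega$ let $\hat z=0^{z(0)}1\,0^{z(1)}1\cdots\in2^\omega$. For $s\in\omega^{<\omega}$ define $\hat s$ in the same way, padding with zeros. The map $z\mapsto\hat z$ is a homeomorphic embedding, and the complement of its range consists of the points $\hat s$.

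\emph{The family.} For $w\in X^*$ let
\[
\sigma(w)=\inf_{t>0}\frac{\|h+tw\|-1}{t}=\lim_{t\downarrow0}\frac{\|h+tw\|-1}{t}.
\]
This function is $1$-Lipschitz, and $\sigma(w+ch)=\sigma(w)+c$. Call a weak$^*$ null sequence $(w_n)$ \emph{admissible} if there are $y_l\in B_W$ with $w_n(y_l)\geq1$ for $n\leq l$. Such sequences exist by Lemma~\ref{lem:james}. Let
\[
\theta=\inf\{\limsup_n\sigma(w_n) : (w_n)\text{ is admissible}\}.
\]
If $h$ attains its norm at $x\in S_X$, then $\sigma(w)\geq w(x)$. Hence $0\leq\theta<\infty$.

Recursively choose small $\delta_j>0$ and admissible sequences $(w_{j,n})_n$, with witnesses $(y_{j,l})_l$, such that
\[
\limsup_n\sigma(w_{j,n})<\theta+\delta_j/4,\qquad \sup_n\|w_{j,n}\|\sum_{i>j}\delta_i\leq\delta_j/8.
\]
Define
\[
x_z=\sum_j\delta_jy_{j,z(j)},\qquad T_z^*\phi=R_{\hat z}\phi-\phi(x_z)h.
\]
This is a $\delta$-family fixing $\Pi_\perp\supseteq W\cup E$. On $G$ we have $T_z^*=R_{\hat z}$, so $T_z^*g=g$.

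\emph{The selected point.} Let $\Sigma$, $T$ and $U$ be given by Lemma~\ref{lem:main}. By Lemma~\ref{lem:contact}(i), every $U^*f_i$ vanishes on $W$. Hence $T^*G=G$ and $UW=W$. Now $\|T^*g\|\geq g(T\xi')$, so (d) gives $T^*g=g$. Thus $U^*h=g_0+\lambda U^*f_1$, and Lemma~\ref{lem:contact}(ii) shows that $U^*h=\int h_{q'}\,d\mu(q')$ for a probability measure $\mu$ on $2^\omega$. By (a) and compactness,
\[
1\leq\nu_\Sigma(U^*h)=\|R_qU^*h\|\quad\text{for some}\quad q\in\bigcap_j\overline{\{\hat z : z|j\in\Sigma\}}.
\]
It follows that $\mu$ is concentrated at $q$, so $T^*h_q=h$. Since $\Sigma$ has no branch, $q$ is not of the form $\hat z$. Hence $q=\hat s$ for a finite sequence $s$, of length $j$, say.

\emph{The contradiction.} Let $Z_n=\{z\supseteq s : z(j)\geq n\}$. As $n\to\infty$, we have uniformly for $z\in Z_n$
\[
w_{j,n}(x_z)\geq7\delta_j/8-o(1),\qquad\|R_{\hat z}w_{j,n}-w_{j,n}\|=o(1),
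\]
because $(w_{j,n})_n$ is weak$^*$ null. So for all large $n$ we have $\sigma(T_z^*w_{j,n})\leq\theta-\delta_j/2$ on $Z_n$. Fix such an $n$ and write $w=w_{j,n}$. The functionals $T_z^*w$ lie in a compact subset of $w+\Pi$, on which the limit defining $\sigma$ is uniform. For small $t>0$ and all $z\in Z_n$, \eqref{eq:cantor} therefore gives
\[
\|T_z^*(h_q+tw)\|\leq\tfrac12\|2R_{\hat z}h_q-h\|+\tfrac12\|h+2tT_z^*w\|\leq1+t(\theta-\delta_j/4).
\]
For $z\notin Z_n$, the point $\hat z$ lies outside a fixed neighbourhood of $q$, so $\|T_z^*h_q\|$ is bounded away from $1$. Thus for small $t$ the same bound holds for all $z$. By (a),
\[
\|h+tT^*w\|\leq1+t(\theta-\delta_j/4).
\]
We conclude that $\limsup_n\sigma(T^*w_{j,n})<\theta$. But by (c), the sequence $(T^*w_{j,n})_n$ is admissible, with witnesses $Uy_{j,l}\in B_W$. This contradicts the definition of $\theta$.
\end{proof}

\subsection{The main theorem}

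\begin{theorem}\label{thm:main}
Let $X$ be a separable Banach space and let $\eps>0$. If $X$ is finite-dimensional, then $\SR_\eps(X)\leq\omega$. Otherwise $\SR_\eps(X)\geq\omega_1$.
\end{theorem}
\begin{proof}
If $\dim X<\infty$, every watershed is finite by Lemma~\ref{lem:limit}. Let $X$ be infinite-dimensional. By Lemma~\ref{lem:reflexive} we may assume that $X$ is not reflexive. Take $E_0$ from Lemma~\ref{lem:plane}. By Lemma~\ref{lem:nonreflexive} we may assume that, for each $a\in S_{E_0}$, the space $\G_r(a)$ is reflexive, and so separable, for small $r$. As $S_{E_0}$ is compact, this rules out Lemma~\ref{lem:plane}(i). So (ii) holds.

If for some $a$ all the spaces $\G_r^F(a)$ are infinite-dimensional, then Lemma~\ref{lem:reflexive} applies. Otherwise, by compactness again, Lemma~\ref{lem:finite} applies.
\end{proof}

\section{Scott Sentences}\label{sec:sentences}

The $\eps$-Scott sentence of $X$ in~\cite[Definition~6.4]{HP} is a countable combination of the formulae describing the games with clocks $\SR_\eps(X)$ and $\SR_\eps(X)+1$. These formulae are countable exactly when the clock is. Theorem~\ref{thm:main} therefore gives the following.

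\begin{corollary}
For $\eps>0$, the $\eps$-Scott sentence of a separable Banach space $X$ belongs to $\Logic{\omega_1}$ if and only if $X$ is finite-dimensional.
\end{corollary}

The corollary concerns these particular sentences. We do not claim that no other sentence of $\Logic{\omega_1}$ has the same separable models. For $\ell_p$ we can show in addition that no game with a countable clock and empty starting position captures $\eps$-isomorphism, and that no Borel condition does.

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$, $p\neq2$ and $\eps>0$. For every $\alpha<\omega_1$ there is a renorming $Y$ of $\ell_p$ such that $\ptwo$ wins the game between $\ell_p$ and $Y$ from the empty position with clock $\alpha$, although there is no $\eps$-isomorphism $\ell_p\to Y$. The class of separable Banach spaces that are $\eps$-isomorphic to $\ell_p$ is complete analytic.
\end{theorem}
\begin{proof}
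We use the following fact~\cite{Lam}. For $p\neq2$, the equality
\[
\|x+y\|^p+\|x-y\|^p=2\|x\|^p+2\|y\|^p
\]
holds in $\ell_p$ exactly when $x$ and $y$ have disjoint supports. For $p>2$ the left side is always at least the right side.

Assume first that $p>2$. Write $X=\ell_p(\Gamma\cup\Delta)$, where $\Gamma=\{1,\dots,8\}\cup(\omega\times\omega)$ and $\Delta$ is a disjoint countably infinite set. For positive $\delta_j$ with small sum, put $\gamma=\sum\delta_j^2$ and
\[
\chi=\sum_{i=1}^4e_i^*,\qquad x_*=\sum_{i=5}^8e_i,\qquad x_z=\sum_j\delta_je_{j,z(j)},\qquad u_z=\sum_j\delta_je^*_{j,z(j)}.
\]
We obtain a $\delta$-family with $1+\delta\leq K$ by setting
\[
T_zx=x+\chi(x)x_z-u_z(x)x_*,\qquad U_zx=x-\chi(x)x_z+(u_z(x)-\gamma\chi(x))x_*.
\]
Let $N(x)=\sup_z\|U_zx\|$. Choose $\beta>0$ and $m$ with $2K^2(2\beta+m^{-1/p})\leq1$. Let $P_0$ consist of the vectors
\[
\beta x\pm\Bigl(\frac{1-\beta^p}{m}\Bigr)^{1/p}\sum_{d\in F}e_d,\qquad x\in\ell_p(\Gamma),\quad N(x)\leq1,\quad F\subseteq\Delta,\quad |F|=m.
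\]
Let $\RR$ consist of the functionals whose support meets $\Delta$ in at most one point. Define $Y_\Sigma$ by Lemma~\ref{lem:norm} with $P=B_X\cup KP_0$. By the choice of $\beta$ and $m$, its unit ball contains $KP_0$.

Suppose that $T\colon X\to Y_\Sigma$ is an $\eps$-isomorphism with inverse $U$. We show that $\Sigma$ has a branch. For $d\in\Delta$ we have $\|T^*e_d^*\|\leq1$, so the weakly null vectors $Ue_d$ have norm at least $1$. Also $UP_0\subseteq B_X$. Recall that $\|y+y_n\|^p-\|y_n\|^p\to\|y\|^p$ for weakly null $(y_n)$. Choosing the elements of $F$ one after another, we get $\beta^p\|Ux\|^p+1-\beta^p\leq1$ for $x$ as above. Thus
\begin{equation}\label{eq:twosided}
\|Ux\|\leq N(x)\quad(x\in\ell_p(\Gamma)),\qquad\|T^*\phi\|\leq\nu_\Sigma(\phi)\quad(\phi\in\RR).
\end{equation}

Let $V=\spn\{e_1,\dots,e_4\}\cap\ker\chi$. For $w\in S_V$ we have $T_zw=w$ and $T_z^*Jw=Jw$. So~\eqref{eq:twosided} gives $\|Uw\|\leq1$ and $\|T^*Jw\|\leq1$. As $(T^*Jw)(Uw)=1$, the map $U|_V$ is an isometry and $T^*Jw=JUw$. In particular, $U|_V$ preserves disjointness.

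Write a coordinate of $Uw$ as $\sum_{i\leq4}c_iw_i$. Then $(c_1-c_2)(c_3-c_4)=0$, and likewise for the other two pairings, so three of the $c_i$ are equal. Each coordinate of $Uw$ is therefore a multiple of a single $w_i$. Hence $Uw=\sum w_i\xi_i$ with disjointly supported $\xi_i$. These are unit vectors, as $\|\xi_i\|^p+\|\xi_l\|^p=2$ for $i\neq l$. Consequently $T^*Jw=\sum(Jw)_iJ\xi_i$. Since $p\neq2$, the functionals $Jw$ span $\spn\{e_1^*,\dots,e_4^*\}$: consider $w=e_i-e_l$ and $w=2e_1-e_2-e_3$. It follows that $T^*e_1^*=J\xi_1$.

The same argument in the dual space, applied to $\spn\{e_5^*,\dots,e_8^*\}\cap\{x_*\}^\perp$, gives $\|Ue_5\|=1$. By~\eqref{eq:twosided} we have $\|\xi_1-\xi_2\pm Ue_5\|^p\leq3$, so $Ue_5$ is disjoint from $\xi_1$. Put $v=T\xi_1$ and $\psi=U^*JUe_5$. Then
\[
e_1^*(v)=1,\qquad\psi(e_5)=1,\qquad\psi(v)=0.
\]
Moreover, $\phi(v)\leq\nu_\Sigma(\phi)$ on $\RR$ and $\psi\leq N$ on $\ell_p(\Gamma)$. We differentiate these two inequalities at $e_1^*$ and $e_5$, which are Fréchet points fixed by all $T_z^*$ and all $U_z$, respectively. For every $j$, $\phi\in\RR$ and $y\in\ell_p(\Gamma)$, this gives
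\[
\phi(v)\leq\sup_{z|j\in\Sigma}\phi(e_1+x_z),\qquad\psi(y)\leq\sup_z(e_5^*+u_z-\gamma\chi)(y).
\]
Hence $v=e_1+x$, where $x\in\cconv\{x_z : z|j\in\Sigma\}$ for every $j$. Likewise $\psi=e_5^*+u-\gamma\chi$ on $\ell_p(\Gamma)$, where $u\in\cconv\{u_z : z\in\omega^\omega\}$. Write the coordinates of $x$ and $u$ as $\delta_js_{j,n}$ and $\delta_jt_{j,n}$. These are non-negative, with $\sum_ns_{j,n}\leq1$ and $\sum_nt_{j,n}\leq1$. The equation $\psi(v)=0$ reads
\[
\sum_j\delta_j^2\sum_ns_{j,n}t_{j,n}=\sum_j\delta_j^2.
\]
So for each $j$ some $s_{j,n}$ equals $1$. That is, $x=x_z$ for some $z$. If $z|j\notin\Sigma$, then $u_z$ strictly separates $x_z$ from $\cconv\{x_{z'} : z'|j\in\Sigma\}$. Therefore $z$ is a branch of $\Sigma$.

Together with Lemma~\ref{lem:norm}, this shows that $Y_\Sigma$ is $\eps$-isomorphic to $X$ exactly when $\Sigma$ is ill-founded. The first claim follows from Lemma~\ref{lem:criterion} with $\mathcal C=\emptyset$. The class in the second claim is analytic by its definition, and the norm of $Y_\Sigma$ is pointwise a Borel function of $\Sigma$. The ill-founded trees form a complete analytic set, so the second claim follows too.

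For $1<p<2$, carry out the construction for the conjugate exponent, and use the spaces $Y_\Sigma^*$ and the family $(U_z^*)$. This suffices because, for reflexive spaces, $T\mapsto(T^{-1})^*$ is a bijection between the $\eps'$-isomorphisms $X\to Y$ and the $\eps'$-isomorphisms $X^*\to Y^*$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lp} fails for $p=2$. Suppose that $\ptwo$ wins between $\ell_2$ and $Y$ from the empty position with every finite clock. Then $Y$ is infinite-dimensional, and for every $\eps'>\eps$ each finite-dimensional subspace of $Y$ has a Euclidean norm within the factor $e^{\eps'}$ of the given one. A pointwise limit of these norms shows that $Y$ is $\eps$-isomorphic to $\ell_2$.
\end{remark}

We have not been able to decide whether this is the only exception.

\begin{question}
Let $X$ be separable, infinite-dimensional and not isometric to $\ell_2$, and let $\eps>0$. Does the conclusion of Theorem~\ref{thm:lp} hold for $X$?
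\end{question}

\end{document}
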